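\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\F}{{\cal F}}
\newcommand{\T}{{\cal T}}
\newcommand{\OO}{{\cal O}}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Holomorphic Discs in Teichm\"uller Space and\\ Compact Hyper-Hermitian Geometry in Neutral Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the closed real-analytic Lorentzian hyper-CR Einstein--Weyl three-manifolds whose fundamental group is not virtually solvable. Up to finite covers they correspond bijectively to holomorphic discs in the Teichm\"uller spaces of cocompact Fuchsian groups. No smallness is assumed in either direction. We deduce a classification, up to finite covers, of compact real-analytic neutral hyper-Hermitian surfaces of Kodaira dimension one with a nowhere null triholomorphic vector field. The nonlinear graviton is a disc in Teichm\"uller space, and the twisted photon is a lift of this disc to the universal Jacobian. The Obata holonomy algebra is read off from these data.
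\end{abstract}

\section{Neutral hyper-Hermitian manifolds and their reductions}

Let $D$ be the open unit disc in the $\la$-plane, and let $t$ always denote a point of the unit circle. A \emph{real quadratic} is a polynomial $q_0+\la q_1+\la^2\bar q_0$ with $q_1$ real. A hyper-Hermitian structure of signature $(++--)$ on a four-manifold $M$ is a real quadratic of two-forms $\Sigma(\la)$ such that
\begin{equation}\label{hh}
\Sigma\wedge\Sigma=0,\qquad \Sigma(0)\wedge\overline{\Sigma(0)}\neq0,\qquad d\Sigma=-A\wedge\Sigma
\end{equation}
for a real one-form $A$, the Lee form. For $\la\in D$ the form $\Sigma(\la)$ has type $(2,0)$ for a complex structure $I_\la$. A vector field is triholomorphic if it preserves every $I_\la$. Dunajski \cite{Du99} showed that the local twistor theory of (\ref{hh}) couples a nonlinear graviton to a twisted photon, the anti-self-dual Maxwell field $dA$. He also proposed to study the reductions of its neutral real slices to Lorentzian Einstein--Weyl geometry.

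The quotient by a non-null triholomorphic field is a three-manifold $Y$ with a \emph{hyper-CR structure}. This is a real quadratic of one-forms
\begin{equation}\label{hcr}
\vt(\la)=\eta+\la\nu+\la^2\bar\eta,\qquad \eta\wedge\nu\wedge\bar\eta\ne0,\qquad \vt\wedge d\vt=0 .
\end{equation}
The foliations $\F_t=\ker\vt(t)$ form a Veronese web. Their leaves are the totally geodesic null surfaces of an Einstein--Weyl structure with conformal metric $\nu^2-4\eta\bar\eta$ \cite{Du04,DK}. Both $\Sigma$ and $\vt$ are taken up to a nowhere zero real factor. \emph{All manifolds are connected and all structures are real-analytic.}

In Riemannian signature the compact solutions were classified by Boyer \cite{Bo} in four dimensions and by Gauduchon and Tod \cite{GT} in three. They depend on finitely many parameters. In the signatures considered here the equations are not elliptic. Davidov, Grantcharov, Mushkarov and Yotov \cite{DGMY} listed the compact complex surfaces which might carry a solution of (\ref{hh}), and constructed examples. LeBrun and Mason \cite{LM} and Nakata \cite{Na} found global twistor correspondences for Einstein--Weyl structures on $S^2\times\R$. We know of no earlier description of all solutions of (\ref{hcr}) on a closed three-manifold.

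Suppose that $Y$ is closed and $\pi_1(Y)$ is not virtually solvable. We shall see that $\Gamma=\pi_1(Y)/\mathrm{centre}$ is a cocompact Fuchsian group, and that for $\la\in D$ the kernel of $\vt(\la)$ is a Seifert fibration over a complex orbifold $S_\la$ with fundamental group $\Gamma$. This defines a holomorphic \emph{period map}
\[
\phi:D\longrightarrow\Teich(\Gamma),\qquad \phi(\la)=[S_\la].
\]
Here $\Teich(\Gamma)$ has one component for each orientation. A \emph{holomorphic disc} will always mean a map which is holomorphic on a neighbourhood of $\overline D$.

\begin{theorem}\label{main}
{\rm(a)} Let $\Gamma$ be a cocompact Fuchsian group. Every holomorphic disc $\phi$ in $\Teich(\Gamma)$ is the period map of a hyper-CR manifold $Y_\phi$ diffeomorphic to $\Gamma\backslash\PSL(2,\R)$.

{\rm(b)} Let $Y$ be any closed hyper-CR manifold whose fundamental group is not virtually solvable. Then its period map $\phi$ extends holomorphically across the unit circle, and there is a finite covering $Y\to Y_\phi$ which preserves the hyper-CR structures and induces the identity on $\Gamma$.
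\end{theorem}

If $Y$ is the unit tangent bundle of a closed surface of genus $g\geq2$, comparison of Euler numbers shows that the covering has degree one. So the hyper-CR structures on $Y$, modulo diffeomorphisms acting on $\Gamma$ by inner automorphisms, are in bijection with the holomorphic discs in $\Teich(\Gamma)$. They depend on $3g-3$ holomorphic functions of one variable.

When $\Gamma$ is torsion-free we also consider holomorphic discs $j$ in the universal Jacobian which lift $\phi$, so that $j(\la)\in H^1(S_\la,\OO)/H^1(\Gamma,\Z)$. Each of these tori is canonically $H^1(\Gamma,\R/\Z)$. We call $j$ \emph{flat} if it is constant under this identification.

\begin{theorem}\label{four}
{\rm(a)} Let $M$ be a compact neutral hyper-Hermitian four-manifold with a nowhere null triholomorphic vector field $X$. Suppose that $\pi_1(M)$ is not virtually solvable, or equivalently that $M$ has Kodaira dimension one. Then a finite cover of $M$ is $Y\times S^1$, where $X$ rotates $S^1$ and $Y$ is as in Theorem~\ref{main} with $\Gamma$ torsion-free.

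{\rm(b)} Fix such a $Y$. Modulo gauge transformations $Y\to S^1$, the $S^1$-invariant structures on $Y\times S^1$ which reduce to $Y$ are in bijection with the pairs $(c,j)$ such that $c\in\R$, $j$ is a lift of $\phi$, and $c\kappa+V_j$ has no zeros. Here $\kappa$ and $V_j$ are the functions on $Y$ defined in Sections 2 and 5.

{\rm(c)} The twisted photon $dA$ vanishes if and only if $j$ is flat. The Obata holonomy algebra is $gl(2,\R)$ if $j$ is not flat, $sl(2,\R)$ if $j$ is flat and $\phi$ is not constant, and zero otherwise.
\end{theorem}

In Section 2 we set up the reduction and the period map. In Section 3 we construct $Y_\phi$ by doubling the Bers fibre space over $\phi$. Section 4 contains the converse, which is the main part of the work. Theorem~\ref{four} is proved in Section 5. Examples are given in Section 6, and the limits of the results are discussed in Section 7. The results (A1)--(A6) which we quote are stated in the Appendix.

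\section{The reduction and its period map}

Put $\vt'=\partial_\la\vt$. We start with some linear algebra, which does not use the integrability of $\vt$.

\begin{lemma}\label{alg}
The real quadratics of two-forms $\Xi$ on $Y$ with $\vt\wedge\Xi=0$ are the forms $\beta\wedge\vt$, where
\[
\beta(\la)=B-iV\vt'(\la)
\]
for a unique real function $V$ and real one-form $B$.
\end{lemma}

\pf The form $i\vt\wedge\vt'=i(\eta\wedge\nu+2\la\,\eta\wedge\bar\eta+\la^2\nu\wedge\bar\eta)$ is a real quadratic, and hence so is $\beta\wedge\vt$. If $(B-iV\nu)\wedge\eta=0$, then wedging with $\bar\eta$ gives $V=0$, and then $B=0$. So at each point we obtain a four-dimensional space of solutions. These are all, since $\Xi\mapsto\vt\wedge\Xi$ maps a nine-dimensional space onto a five-dimensional one.\qed

We call $\beta$ a \emph{monopole} if $d\beta\wedge\vt=0$ for all $\la$. Lemma~\ref{alg} applied to $d\vt$ gives
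\begin{equation}\label{can}
d\vt=\beta_0\wedge\vt,\qquad \beta_0=B_0-i\kappa\vt'.
\end{equation}
This defines $\kappa$, and differentiation shows that $\beta_0$ is a monopole. The next statement is the neutral form of the ansatz of \cite{JT,CTV,GT}. Let $\tau$ be the coordinate on $S^1=\R/\Z$.

\begin{prop}\label{ansatz}
The $S^1$-invariant hyper-Hermitian structures on $Y\times S^1$ with nowhere null orbits are given by $\Sigma=(d\tau+\beta)\wedge\vt$, where $\vt$ is a hyper-CR structure and $\beta$ is a monopole with $V$ nowhere zero. The Lee form is
\begin{equation}\label{lee}
A=\kappa V^{-1}(d\tau+B)-B_0.
\end{equation}
\end{prop}

\pf Choose an invariant scale and write $\Sigma=d\tau\wedge\vt+\Xi$. The orbits are non-null exactly when the coefficients of $\vt$ are independent. By Lemma~\ref{alg}, the first condition in (\ref{hh}) says that $\Xi=\beta\wedge\vt$. The second then says that $V\neq0$. The $(1,0)$-forms of $I_\la$ are $\vt$ and $d\tau+\beta$, so integrability requires $d\vt\wedge\vt=d\beta\wedge\vt=0$. Conversely these equations give $d\Sigma=\beta_0\wedge\Sigma$. Subtracting $\kappa V^{-1}(d\tau+\beta)$ from $\beta_0$ gives (\ref{hh}) with the Lee form (\ref{lee}).\qed

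The conformal metric is $(d\tau+B)^2+V^2(\nu^2-4\eta\bar\eta)$.

The values of $\vt$ at three distinct points are independent, and $\overline{\vt(\la)}$ is proportional to $\vt(1/\bar\la)$. For $\la\in D$ the real kernel of $\vt(\la)$ is therefore a line field $\T_\la$, transverse to every $\F_t$. Since $\vt\wedge d\vt=0$, it is a transversely holomorphic flow.

\begin{lemma}\label{period}
Let $Y$ be closed, with $\pi_1(Y)$ not virtually solvable. Then $\Gamma=\pi_1(Y)/\mathrm{centre}$ is a cocompact Fuchsian group. On the $\Gamma$-cover $\widehat Y$, each $\T_\la$ is a circle bundle over a simply connected Riemann surface $\widetilde S_\la$, and every leaf of every $\F_t$ is a global section. The orbifolds $S_\la=\widetilde S_\la/\Gamma$ form a holomorphic family over $D$.
\end{lemma}

\pf By (A1), $\T_\la$ is a Seifert fibration. Its base is hyperbolic, because of the assumption on $\pi_1$. Base and fibres are oriented, so a regular fibre generates the centre of $\pi_1(Y)$. This gives the circle bundle. The leaves of a foliation transverse to its fibres cover the base, so they are sections.

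Fix one such leaf $L$. The quotient of $\widehat Y\times D$ by the circles is the manifold $L\times D$. The forms $\vt(\la)$ and $d\la$ generate a differential ideal, so they define a complex structure on this quotient. It is $\Gamma$-invariant and $\la$ is holomorphic.\qed

By (A2) the period map is holomorphic. Note that each $p\in\widehat Y$ determines a holomorphic section of the family $\{\widetilde S_\la\}$.

\section{The twistor construction}

Let $\phi$ be a holomorphic disc in $\Teich(\Gamma)$. Let $\Gamma$ act on the upper half-plane $\HH$ so as to uniformise $\phi(0)$, and let $\HH^-$ be the lower half-plane. By (A2), $\phi$ lifts to a holomorphic family $\mu_\la$ of $\Gamma$-invariant Beltrami coefficients on $\HH$ with $\mu_0=0$. Choose $r>1$ so that this family is defined near $|\la|\leq r$. Then $\|\mu_\la\|_\infty$ is bounded away from $1$ there. Put $\An=\{1/r<|\la|<r\}$, and consider the open subset
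\[
\ZZ=\big(\{|\la|<r\}\times\HH\big)\cup\big(\An\times\CP^1\big)\cup\big(\{1/r<|\la|\le\infty\}\times\HH^-\big)
\]
of $S^2\times S^2$, with coordinates $(\la,z)$.

We give $\ZZ$ a complex structure by means of normalised quasiconformal maps of the sphere. Let $F^+_\la$ have Beltrami coefficient $\mu_\la$ on $\HH$ and $0$ on $\HH^-$. For $\la\in\An$ let $F_\la$ fix $0,1,\infty$ and have coefficient $\mu_\la$ on $\HH$ and $\overline{\mu_{1/\bar\la}(\bar z)}$ on $\HH^-$. Both maps depend holomorphically on $\la$. We use $(\la,F^+_\la(z))$ as a chart on the first piece and $(\la,F_\la(z))$ on the second. On the third we use the conjugate of the first chart under the involution
\[
(\la,z)\longmapsto(1/\bar\la,\bar z).
\]

The map $F_\la\circ(F^+_\la)^{-1}$ is conformal on $F_\la^+(\HH)$, and it is holomorphic along every curve $\la\mapsto F^+_\la(z)$. Divided differences show that the same holds for all its derivatives. Its Taylor series then shows that it is jointly holomorphic.

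Thus $\ZZ$ is a complex surface fibred over $\CP^1$. The involution is antiholomorphic, $\Gamma$ acts holomorphically through $z$, and the sets $z=\mathrm{const}$ are holomorphic curves.

A \emph{line} is a holomorphic section of $\ZZ\to\CP^1$ with normal bundle $\OO(2)$. It is the graph of a continuous map $u:S^2\to S^2$, and it is \emph{real} if it is invariant under the involution. As in Hitchin's correspondence \cite{Hi}, the real lines will be the points of the Einstein--Weyl space. The following lemma gives compactness of their family. Its proof adapts the principle, familiar in complex dynamics \cite{Ly}, that the holonomy of a holomorphic motion between transversals is quasiconformal.

\begin{lemma}\label{qc}
For every line, $u$ is a $K$-quasiconformal homeomorphism, where $K$ depends only on $\sup\|\mu_\la\|_\infty$.
\end{lemma}

\pf The graph has self-intersection $2\deg u$, so $\deg u=1$. Suppose that $u$ equals a constant $z$ on an open set. By the identity theorem it does so on the whole domain $\{\la:(\la,z)\in\ZZ\}$. It then does so on the non-empty boundary of this domain, which is impossible. So the line meets the curves $z=\mathrm{const}$ in isolated points of positive multiplicity. Since $\deg u=1$, it meets each of them once and transversally, and $u$ is a homeomorphism.

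Fix $\la_0$ and put $z_0=u(\la_0)$. Write $F_\la$ for the map defining a chart at $(\la_0,z_0)$, with values in an affine coordinate. For $z\ne z_0$ near $z_0$ the function
\[
\psi_z(\la)=-\log|F_\la(z)-F_\la(z_0)|
\]
is positive and harmonic on a fixed disc about $\la_0$. Take $z=u(\la)$ and $\epsilon=|\la-\la_0|$. Transversality gives $\psi_z(\la)=-\log(a\epsilon)+o(1)$ for a constant $a>0$. Harnack's inequality gives $\psi_z(\la_0)-\psi_z(\la)=O(\epsilon\log\epsilon)$. Hence $F_{\la_0}\circ u$ has metric dilatation $1$ at $\la_0$. The metric dilatation of $u$ is therefore bounded everywhere in terms of the dilatations of the maps $F_{\la_0}$.\qed

\begin{prop}\label{lines}
For every $(z_0,x)\in\HH\times\RP^1$ there is exactly one real line with $u(0)=z_0$ and $u(1)=x$.
\end{prop}

\pf Two distinct lines have intersection number $2$. So at most one line passes through the three points $(0,z_0)$, $(1,x)$, $(\infty,\bar z_0)$, and such a line is necessarily real.

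For existence, let $\ZZ_s$ be the surface obtained from the coefficients $\mu_{s\la}(z)$ and $\overline{\mu_{\bar s/\bar\la}(\bar z)}$. This is a holomorphic family for $s$ near $[0,1]$, with $\ZZ_1=\ZZ$. Let $J$ be the set of $s\in[0,1]$ for which $\ZZ_s$ has a line through the three points. It contains $0$, where $u$ is a M\"obius map.

Since $H^1(\CP^1,\OO(2))=0$, Kodaira's theorem \cite{Ko}, applied in the total space of the family, shows that a line deforms to a three-parameter family in each nearby $\ZZ_s$. Evaluation of $H^0(\CP^1,\OO(2))$ at three points is an isomorphism. Hence $J$ is open.

By Lemma~\ref{qc} the maps $u$ for $s\in J$ are uniformly quasiconformal and normalised at three points. Any sequence of them has a subsequence converging uniformly to a homeomorphism. Each of them takes $D$ onto $\HH$ and the exterior of $D$ onto $\HH^-$, and so does the limit. The graph of the limit therefore lies in $\ZZ$. It is holomorphic by Weierstrass' theorem, and has degree one. Hence $J$ is closed.\qed

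\noindent{\bf Proof of Theorem~\ref{main}(a).} By Kodaira's theorem the real lines form an analytic three-manifold $\widehat Y_\phi$. Its tangent vectors are the real sections of the normal bundle. The map $u\mapsto(u(0),u(1))$ is a $\Gamma$-equivariant homeomorphism onto $\HH\times\RP^1$. Hence $Y_\phi=\widehat Y_\phi/\Gamma$ is homeomorphic, and so diffeomorphic, to $\Gamma\backslash\PSL(2,\R)$.

Identify the real sections of the normal bundle with real quadratics. This identification is unique up to a real factor. We fix its size by the hyperbolic metric on the fibre $\la=0$, and its sign by the orientation of $\RP^1$ in the fibre $\la=1$. Evaluation at $\la$ is then a $\Gamma$-invariant real quadratic of one-forms $\vt(\la)$ with independent coefficients.

The form $\vt(\la)$ is proportional to the differential of the evaluation map from $\widehat Y_\phi$ to the fibre over $\la$. So $\vt\wedge d\vt=0$. For $\la\in D$, evaluation induces an equivariant local biholomorphism $\widetilde S_\la\to F^+_\la(\HH)$. Both actions are cocompact, so this map is a covering, and hence an isomorphism. The period map is therefore $\phi$.\qed

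\section{The inverse construction}

Let $Y$ be as in Lemma~\ref{period}. At present nothing is known about $\phi$ near the unit circle. We shall control it by means of the real foliations.

\subsection{The real foliations}

Fix a circle $C$ of $\T_0$ in $\widehat Y$. Let $x(p,t)\in C$ be the point on the leaf of $\F_t$ through $p$. This is an analytic map. It satisfies $x(\gamma p,t)=h_t(\gamma)x(p,t)$ for an analytic family of holonomy representations $h_t:\Gamma\to\mathrm{Diff}^\omega_+(C)$.

\begin{lemma}\label{fatou}
For almost every $t$, the representation $h_t$ is faithful and its image is locally discrete in the sense of {\rm(A3)}.
\end{lemma}

\pf Realise $\widetilde S_\la$ as the Bers fibre $F^+_\la(\HH)$, with the normalisation $F^+_\la(z)=(z+i)^{-1}+O(z+i)$. By the area theorem these domains are uniformly bounded. The projection $\widehat Y\to\widetilde S_\la$ becomes a bounded function $w(p,\la)$, holomorphic in $\la\in D$, with
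\begin{equation}\label{w}
dw\wedge\vt(\la)=0,\qquad w(\gamma p,\la)=\sigma_\la(\gamma)w(p,\la).
\end{equation}
Here $\sigma_\la(\gamma)=F^+_\la\gamma(F^+_\la)^{-1}$.

The univalent map $F^+_\la|_{\HH^-}$ is determined by its Schwarzian derivative. This is a bounded holomorphic function of $\la$ with values in a finite-dimensional space. By Fatou's theorem, for almost every $t$ the maps $F^+_\la|_{\HH^-}$ converge radially to a univalent map. The representations $\sigma_\la$ then converge to a representation $\sigma_t:\Gamma\to\PSL(2,\C)$. It is faithful and discrete, since it is conjugate on an open set to the action on $\HH^-$.

By the theorems of Fatou and Fubini, for almost every $t$ the radial limit of $w(p,\la)$ exists for almost every $p$. Dominated convergence shows that (\ref{w}) holds in the limit, the first equation in the sense of distributions. So the limit is $W(x(p,t))$ for some $W\in L^\infty(C)$, and
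\begin{equation}\label{W}
W\circ h_t(\gamma)=\sigma_t(\gamma)\circ W.
\end{equation}

Let $\gamma\neq1$. For almost every $p$, the bounded holomorphic function $w(\gamma p,\la)-w(p,\la)$ is non-zero at $\la=0$. Its boundary values are therefore non-zero almost everywhere. After discarding another null set of $t$ we have
\begin{equation}\label{free}
W\circ h_t(\gamma)\neq W\quad\mbox{almost everywhere on $C$, for every }\gamma\ne1.
\end{equation}
In particular $h_t$ is faithful.

Suppose that $h_t(\gamma_i)\to\mathrm{id}$ in $C^1$ on an interval $I$, for distinct elements $\gamma_i$. Then $W\circ h_t(\gamma_i)\to W$ in measure on $I$. As $\sigma_t$ is discrete and faithful, a subsequence of $\sigma_t(\gamma_i)$ converges to a constant $a$ away from one point $b$. By (\ref{W}), $W$ takes only the values $a$ and $b$ almost everywhere on $I$. Convergence in measure now forces $W\circ h_t(\gamma_i)=W$ on a set of positive measure for large $i$. This contradicts (\ref{free}).\qed

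\begin{prop}\label{fuchs}
There are cocompact Fuchsian representations $\rho_t$ of $\Gamma$, analytic in $t$, and an analytic map $\omega:\widehat Y\times S^1\to\RP^1$ such that
\begin{equation}\label{om}
d\omega\ne0,\qquad d\omega\wedge\vt(t)=0,\qquad \omega(\gamma p,t)=\rho_t(\gamma)\omega(p,t).
\end{equation}
Here $d$ acts on $p$. Every leaf of $\F_t$ is dense in $Y$.
\end{prop}

\pf By Lemma~\ref{fatou} and (A3), almost every $h_t$ is analytically conjugate to the action of a cocompact lattice in the $k$-fold cover of $\PSL(2,\R)$. The integer $k$ is determined by the Euler number of $Y$.

For these $t$, the translation numbers of $\pi_1(Y)$ acting on the universal cover of $C$ lie in $(kN)^{-1}\Z$, where $N$ is the least common multiple of the orders of torsion elements of $\Gamma$. Translation numbers are continuous in $t$, so they are constant. By (A4) every $h_t$ is semiconjugate to the action of such a lattice, which is minimal. In particular $h_t$ is faithful and has no finite orbit. As $\Gamma$ is not virtually free, (A4) also shows that $h_t$ is minimal. The semiconjugacy is thus a conjugacy, and $h_t$ is locally discrete. So (A3) applies for \emph{every} $t$.

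The group $\Gamma$ has trivial centre, so the lattice projects isomorphically to a Fuchsian group $\rho_t(\Gamma)$. We obtain equivariant $k$-fold coverings $\delta_t:C\to\RP^1$. We normalise them by placing the attracting fixed points of three chosen elements at $0,1,\infty$.

To see that $\delta_t$ is jointly analytic, take $\gamma$ of infinite order such that $h_t(\gamma)$ has fixed points. These are hyperbolic, and their basins under $h_t(\gamma)^{\pm1}$ cover $C$. The Koenigs linearising coordinate on each basin is locally analytic in $(x,t)$. By uniqueness of linearisation it differs from $\delta_t$ by a M\"obius map. Hence the projective structure on $C$, and with it $\delta_t$ and $\rho_t$, depend analytically on $t$. Put $\omega(p,t)=\delta_t(x(p,t))$.\qed

On a thin annulus $\An$ about the unit circle, $\rho_t$ extends to a holomorphic family $\rho_\la$ of quasi-Fuchsian representations. The map $\omega$ extends holomorphically to $\la\in\An$ for $p$ in a compact set, and then for all $p$ by equivariance. After shrinking $\An$, (\ref{om}) holds on $\widehat Y\times\An$. Let $\Lambda_\la$ be the limit set of $\rho_\la$, and let $\ell_\la:\partial\Gamma\to\Lambda_\la$ be its equivariant parametrisation. Both $\omega$ and $\ell$ are conjugated when $\la$ is replaced by $1/\bar\la$.

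\subsection{Transversality to the limit set}

For $\la\in\An\cap D$ the map $\omega$ gives $S_\la$ a projective structure with quasi-Fuchsian holonomy. In general the developing map of such a structure can cross the limit set. The next lemma will exclude this.

Given $(p,t)$, let $\xi\in\partial\Gamma$ satisfy $\ell_t(\xi)=\omega(p,t)$. Define the relative velocity
\[
n(p,t)=\frac{d}{ds}\Big|_{s=0}\omega(p,te^{is})-\frac{d}{ds}\Big|_{s=0}\ell_{te^{is}}(\xi)\ \in\ T_{\omega(p,t)}\RP^1 .
\]

\begin{lemma}\label{trans}
The relative velocity $n$ never vanishes.
\end{lemma}

\pf Fix $t$. The vector $n$ is continuous in $p$ and $\rho_t$-equivariant. On a leaf $L$ of $\F_t$ the point $\xi$ is constant, so $n|_L$ is smooth. By (\ref{om}), its differential is a non-zero multiple of $\vt'(t)|_L$. This differential has no zeros, and it depends continuously on $p\in\widehat Y$.

Identify $\widetilde S_0$ with $\HH$ by a $\rho_t$-equivariant diffeomorphism. Each leaf is then a copy of $\HH$. Measure tangent vectors to $\RP^1$ in the visual metric seen from the image of $p$. Since $Y$ is compact, $n$ is bounded above and $d(n|_L)$ is bounded below. On a given leaf, apply an isometry of $\HH$ which moves $\ell_t(\xi)$ to infinity, and put $y=\mathrm{Im}\,z$. The visual length of a fixed vector at infinity is proportional to $y$. So $n$ becomes a real function on $\HH$ with
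\begin{equation}\label{est}
|n|\leq c_1/y,\qquad |dn|\geq c_2/y,
\end{equation}
where the norm is hyperbolic and $c_1,c_2>0$.

Suppose that $n$ vanishes somewhere on $\widehat Y$. It then changes sign on all nearby plaques. Since all leaves are dense in the compact manifold $Y$, every point of every leaf lies within a bounded leafwise distance of a zero. In particular, \emph{the zeros of $n$ in $\HH$ accumulate at every point of $\R$.} We show that this contradicts (\ref{est}).

Let $z_s$ be the unit speed gradient flow of $n$, starting from a point $z$ with $n(z)\geq0$. By (\ref{est}), $n(z_1)\geq c_2/(e\,y(z))$ and $dn/ds\geq\delta n$, where $\delta=c_2/c_1$. Hence, for a constant $K$,
\begin{equation}\label{flow}
n(z_s)\geq \frac{e^{\delta s}}{K\,y(z)}\quad(s\geq1),\qquad y(z_s)\leq K\,y(z)\,e^{-\delta s}\quad(s\geq0).
\end{equation}
The Euclidean speed is $y$. So the orbit converges to a point $E_+(z)\in\R$ which depends continuously on $z$. The backward flow gives a point $E_-(z)$ in the same way when $n(z)\leq0$. Moreover
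\begin{equation}\label{cone}
|z-E_\pm(z)|\leq K\delta^{-1}y(z).
\end{equation}

We first claim that $y$ is unbounded on every component $N$ of the zero set. Suppose not, and let $O$ be the union of the orbits through $N$. It is open, because the flow is transverse to $N$. By the first estimate in (\ref{flow}) and its backward analogue, the time needed to reach a given compact set from $N$ is bounded. Since $N$ is closed, so is $O$. Hence $O=\HH$. But $y$ is bounded on $O$ by the second estimate. This proves the claim.

Now consider any path in $\HH$ which joins two distinct points of $\R$, and let $m$ be their midpoint. The path separates the points near $m$ from those where $y$ is large. By the claim, it meets the component $N$ of every zero close enough to $m$.

It follows that $E_+$ is constant on each component of $\{n>0\}$. Otherwise two forward orbits and an arc joining them would form such a path without zeros. Similarly $E_-$ is constant on each component of $\{n<0\}$. Both are therefore constant on each $N$.

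Suppose that $E_+\neq E_-$ on $N$. An orbit through $N$ joins these two points, and it contains only one zero. So $N$ accumulates at their midpoint, which contradicts (\ref{cone}). Hence $E_+=E_-$ on the zero set. Together they define a locally constant function on $\HH$, which is constant. This contradicts (\ref{cone}) again.\qed

\subsection{Recovering the twistor space}

\noindent{\bf Proof of Theorem~\ref{main}(b).} We claim that, after shrinking $\An$,
\[
\omega(p,\la)\notin\Lambda_\la\qquad\mbox{for all }p\in\widehat Y,\ \la\in\An\cap D.
\]
Otherwise $\omega(p_i,\la_i)=\ell_{\la_i}(\xi_i)$ for a sequence $\la_i\to t$ in $D$. By equivariance we may assume that $p_i\to p$ and $\xi_i\to\xi$. By reality the same equation holds at $1/\bar\la_i\neq\la_i$. In the limit, $\omega(p,\la)-\ell_\la(\xi)$ vanishes to at least second order at $t$. This contradicts Lemma~\ref{trans}.

So $\omega(\cdot,\la)$ maps $\widehat Y$ into one component $\Omega_\la$ of $\CP^1\setminus\Lambda_\la$. This component varies continuously, and we continue it over all of $\An$. For $\la\in\An\cap D$ we obtain an equivariant local biholomorphism $\widetilde S_\la\to\Omega_\la$. It is an isomorphism by cocompactness. Hence $\phi(\la)=[\Omega_\la/\Gamma]$. The right hand side is holomorphic on $\An$ by (A2), so $\phi$ extends across the circle.

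Let $\ZZ$ be the twistor space of $\phi$. By reality, the second component of $\CP^1\setminus\Lambda_\la$ uniformises the mirror image of $\phi(1/\bar\la)$. By (A2), $\rho_\la$ is therefore conjugate to $F_\la\Gamma F_\la^{-1}$ by a M\"obius map taking $\Omega_\la$ to $F_\la(\HH)$. This map is determined by three fixed points, so it is holomorphic in $\la$ and real on the circle. We absorb it into $\omega$.

Each $p\in\widehat Y$ now gives a section of $\ZZ$ over $D$, by projection to $\widetilde S_\la$. It also gives the section $\omega(p,\la)$ over $\An$. The two agree on the overlap, because an equivariant isomorphism $\widetilde S_\la\to F_\la(\HH)$ is unique. By reflection we obtain a real holomorphic section $s_p$ over $\CP^1$.

Differentiation in $p$ maps $T_p\widehat Y\otimes\OO$ onto the normal bundle of $s_p$, with the same kernel as $\vt:T_p\widehat Y\otimes\OO\to\OO(2)$. So $s_p$ is a line, and $p\mapsto s_p$ is an equivariant local diffeomorphism $\widehat Y\to\widehat Y_\phi$ which preserves $\vt$ up to scale. It descends to a local diffeomorphism of closed manifolds, which is a finite covering.\qed

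In particular $Y_\phi$ does not depend on the choice of the lift $\mu_\la$.

\section{The twisted photon}

\subsection{Monopoles}

Let $Y$ be as in Theorem~\ref{main}, with $\Gamma$ torsion-free. It is a circle bundle with non-zero Euler number. So the fibre is torsion in homology, and $H^1(Y,\Z)=H^1(\Gamma,\Z)$. We represent $H^1(Y,\R)$ by a fixed space of closed analytic one-forms. We write $\equiv$ for equality modulo $\vt(\la)$, and ${\cal S}\to D$ for the family of curves $S_\la$.

A monopole $\beta$ is closed on $Y\times D$ modulo $\vt$ and $d\la$. Over a small polydisc in ${\cal S}$, integrate $\beta$ along the circles and then apply the Dolbeault lemma. This gives a function $f$ with $df\equiv\beta$, holomorphic in $\la$ and multivalued around the circles. Two such functions differ by a holomorphic function on ${\cal S}$.

The period $m=\oint\beta$ around the circles is therefore holomorphic on ${\cal S}$, so it depends only on $\la$. If $m=0$, the differences of the local functions $f$ define a class in $H^1({\cal S},\OO)$. Since $D$ is Stein, this is the same as a holomorphic section $\alpha(\la)\in H^1(S_\la,\OO)$ over $D$. For a closed one-form, $\alpha$ is the image of its cohomology class.

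If $w$ is a local coordinate on $S_\la$ and $dw=G\vt$, then (\ref{can}) gives $\beta_0\equiv-d\log G$. Here $G$ is a nowhere zero section of the pull-back of $TS_\la$. Its winding number on the circles is not zero, since otherwise averaging $\log G$ over them would trivialise $TS_\la$. So the period $m_0$ of $\beta_0$ is a non-zero imaginary constant. As $\mathrm{Im}\,m_0=-\oint\kappa\nu$ at $\la=0$, the function $\kappa$ is not identically zero.

\begin{prop}\label{mono}
Every monopole has period $m=cm_0$ for a real constant $c$. Let $\alpha$ be the class of $\beta-c\beta_0$. Then $\beta\mapsto(c,\alpha)$ is a linear bijection from monopoles modulo exact real one-forms to pairs consisting of a real number and a holomorphic section of $H^1(S_\la,\OO)$ over a neighbourhood of $\overline D$.
\end{prop}

\pf \emph{Boundary values.} The restriction of $\beta(t)$ to the leaves of $\F_t$ is real and closed. The restriction of $\beta_0(t)$ represents the modular class. By the proof of Proposition~\ref{fuchs}, $\F_t$ is the weak stable foliation of a homogeneous space. So (A5) gives
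\begin{equation}\label{split}
\beta(t)\equiv c(t)\beta_0(t)+b(t)+df_t,
\end{equation}
with $c(t)\in\R$, $b(t)\in H^1(Y,\R)$ and $f_t$ smooth and real. We normalise $f_t$ to vanish at a point $p_0\in C$.

These terms are analytic in $t$. Indeed, let $\gamma\ne1$ be such that $h_t(\gamma)$ has fixed points. The leaves through an attracting and a repelling fixed point each contain a loop in $Y$ which represents $\gamma\in\Gamma$. On these two loops the periods of $b(t)$ are equal, while those of $\beta_0(t)$ are opposite and non-zero. The periods of $\beta(t)$ and $\beta_0(t)$ are analytic in $t$. Such $\gamma$ span $H_1(\Gamma,\R)$, so $c(t)$ and $b(t)$ are analytic.

Integration along leaves now shows that
\[
e(x,t)=f_t(h_t(\gamma)x)-f_t(x)
\]
is analytic on $C\times S^1$. In the basin of an attracting fixed point $x_+$ we have
\[
f_t(x)-f_t(x_+)=-\sum_{i\geq0}e(h_t(\gamma)^ix,t).
\]
Since $e(x_+,t)=0$, the series converges geometrically on complex neighbourhoods. The basins of $\gamma^{\pm1}$ cover $C$. So $f_t$ is jointly analytic on $C\times S^1$, and then on $Y\times S^1$ by integration along leaves.

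Thus (\ref{split}) extends holomorphically to an annulus. Taking periods around the circles gives $m(\la)=c(\la)m_0$ on its inner part. So $c$ is holomorphic on $\overline D$ and real on the boundary, and is constant. Subtracting $c\beta_0$, we may assume that $c=0$. Near the circle $\alpha(\la)$ is then the image of $b(\la)$, so it extends across the circle.

\emph{Injectivity.} Suppose that $\alpha=0$. The map $H^1(\Gamma,\R)\to H^1(S_t,\OO)$ is a real isomorphism, so $b=0$. Also $\beta\equiv df_+$ on $Y\times D$, where $f_+$ is holomorphic in $\la$ and vanishes at $p_0$. On the overlap with the annulus, $f_+-f_\la$ is holomorphic on the compact curve $S_\la$ and vanishes at $p_0$. It is therefore zero. So $f_+(p,\cdot)$ is holomorphic on $\overline D$ and real on the boundary, and does not depend on $\la$. Lemma~\ref{alg} gives $\beta=df_+$.

\emph{Surjectivity.} Given $\alpha$, choose a holomorphic lift $b_+(\la)\in H^1(\Gamma,\C)$ over $D$. Let $b(t)$ be the unique real lift over the circle, and extend it holomorphically to an annulus. On the overlap, $b_+-b$ is the class of a holomorphic one-form on $S_\la$. The pull-back of this form to $Y$ is a multiple of $\vt(\la)$. Hence $b_+-b\equiv df$, with $f$ analytic and holomorphic in $\la$.

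Split the Laurent series as $f=f_+-f_-$, with $f_+$ holomorphic at $0$ and $f_-$ at $\infty$. Put $f_-^*(\la)=\overline{f_-(1/\bar\la)}$. The closed one-forms
\[
b_+-df_+-df_-^*\quad\mbox{on }D,\qquad b-df_--df_-^*\quad\mbox{on the annulus}
\]
agree modulo $\vt$, and the second is real on the circle. Their wedge product with $\vt$ is a two-form $\Xi(\la)$, holomorphic near $\overline D$, with $t^{-1}\Xi(t)$ real. By reflection $\Xi$ is a real quadratic. Lemma~\ref{alg} gives $\Xi=\beta\wedge\vt$. As $\beta$ agrees modulo $\vt$ with a closed form, it is a monopole. Its invariants are $(0,\alpha)$.\qed

A gauge transformation $\tau\mapsto\tau+\chi$, with $\chi:Y\to\R/\Z$, adds $d\chi$ to $\beta$. It preserves $V$ and $c$, and changes $\alpha$ by an arbitrary element of $H^1(\Gamma,\Z)$. Let $j$ be $\alpha$ modulo this lattice. Let $V_j$ be the function $V$ of the monopole with invariants $(0,\alpha)$. A general monopole then has $V=c\kappa+V_j$. So Propositions~\ref{ansatz} and \ref{mono} prove Theorem~\ref{four}(b).

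\subsection{Compact four-manifolds}

\noindent{\bf Proof of Theorem~\ref{four}(a).} The form $\Sigma(\la)$ trivialises the canonical bundle of $I_\la$ topologically. By (A6), the two hypotheses on $M$ are equivalent, and each $(M,I_\la)$ is finitely covered by a principal elliptic bundle over a curve of genus at least two. The holomorphic vector fields on such a bundle are those of the torus action. Pass to this cover for $\la=0$.

Suppose that the orbits of $X$ are dense in the elliptic fibres. Then $I_0X$ is also triholomorphic. So $X$ and $I_0X$ span the fibres of every $I_\la$. But a plane invariant under all $I_\la$ is totally null, and $X$ is not null.

Hence $X$ generates a free circle action. The quotient $Y$ is a circle bundle over the base curve. It is hyper-CR by Proposition~\ref{ansatz}, so its Euler number is non-zero by Theorem~\ref{main}. The bundle $M\to Y$ is pulled back from the curve, so its Euler class is torsion. It becomes trivial on a finite cover of $Y$.\qed

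\subsection{Holonomy}

The Obata connection $\nabla$ is the torsion-free connection which preserves all $I_\la$ \cite{An}. We have $TM=E\otimes\R^2$, where $E$ has rank two and $\nabla$ comes from a connection on $E$. The holomorphic tangent bundle of $I_\la$ is $E\otimes\C$, with $\bar\partial=\nabla^{0,1}$. Since $\nabla\Sigma=-A\otimes\Sigma$, the curvature of $\det E$ is $\pm dA$.

\medskip
\noindent{\bf Proof of Theorem~\ref{four}(c).} By (\ref{lee}), $dA=0$ if and only if $\kappa/V$ is constant and $(\kappa/V)B-B_0$ is closed. The constant cannot be zero. So the condition says that $\beta$ is a multiple of $\beta_0$ plus a closed real one-form. By Proposition~\ref{mono} this means that $j$ is flat.

We next show that $E\otimes\C$ has no parallel line subbundle $\cal L$, even on a double cover of $M$. Such a subbundle would be holomorphic for $I_0$. Let $U=X-iI_0X$. If $\cal L$ is real, it corresponds to a totally null plane field, so it nowhere contains $U$. If $\cal L$ is not real, then $E\otimes\C={\cal L}\oplus\overline{\cal L}$. The two components of $U$ are holomorphic vector fields, and hence constant multiples of $U$. So one summand contains $U$ and the other is transverse to it.

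In both cases there is a holomorphic one-form which takes the value $1$ on $U$. After averaging it is defined on $M$. It is closed, as is every holomorphic one-form on a compact surface. Its period on a circle of $\T_0$ is not zero, because this circle is an essential loop in an elliptic fibre. This is impossible, since the circle is torsion in $H_1(M)$.

A non-zero proper subalgebra of $sl(2,\R)$ preserves exactly one or two lines in $\C^2$. It follows that the trace-free part of the holonomy algebra is either $sl(2,\R)$ or zero. In the first case the holonomy algebra contains $sl(2,\R)$, and it is $gl(2,\R)$ exactly when $dA\neq0$. In the second case the first Bianchi identity shows that $\nabla$ is flat. It remains to show, for flat $j$, that $\nabla$ is flat if and only if $\phi$ is constant.

Suppose that $\nabla$ is flat. Then $\nabla X$ is a parallel endomorphism of $E$. It is a scalar, as there are no parallel lines. It is not zero, because ${\cal L}_X\Sigma=0$ while $\nabla_X\Sigma=-(\kappa/V)\Sigma$. So the universal cover of $M$ develops into $\R^2\otimes\R^2$, with linear holonomy, and $X$ is a multiple of the Euler field. As $X$ is non-null, the image consists of invertible matrices.

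For each $\la\in D$, the ratio of the two $I_\la$-holomorphic linear coordinates is therefore non-real. It is constant on the elliptic fibres, so it develops the hyperbolic structure of $S_\la$. Its holonomy does not depend on $\la$. Hence $\phi$ is constant.

Conversely, consider the quotient of $\mathrm{GL}^+(2,\R)/\{\pm1\}$ by a Fuchsian group $\Gamma$ and a dilation. It is flat and has constant period map. Its monopole is thus a non-zero multiple of $\beta_0$ plus a closed form. All monopoles of this kind give locally isomorphic structures, as one sees by shifting and rescaling $\tau$. So all of them are flat.\qed

\section{Examples}

\subsection{Anti-de Sitter space and its deformations}

If $\phi$ is constant, the real lines are the M\"obius maps from $D$ to $\HH$. Then $Y_\phi$ is $\Gamma\backslash\PSL(2,\R)$ with its anti-de Sitter structure. If $\Gamma$ is a triangle group, every disc is constant. So every hyper-CR structure on a Seifert manifold with a hyperbolic triangle orbifold as base is locally anti-de Sitter.

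For constant $\phi$ the function $\kappa$ is constant by homogeneity, and so it has no zeros. Now let $\phi$ be any disc, with $\Gamma$ torsion-free. The structures with period maps $\phi(s\la)$ depend analytically on $s$, by the proof of Proposition~\ref{lines}. So $\kappa$ has no zeros for small $s$. For \emph{every} lift $j$ of $\phi(s\la)$, the function $c\kappa+V_j$ then has no zeros once $|c|$ is large.

Hence, for every closed surface $S$ of genus at least two, $T^1S\times S^1$ carries infinite-dimensional families with each of the holonomy algebras $sl(2,\R)$ and $gl(2,\R)$. The members of the second family are not locally conformally hyper-K\"ahler.

\subsection{Teichm\"uller discs}

Let $q=d\zeta^2$ be a non-zero $\Gamma$-invariant holomorphic quadratic differential on $\HH$. Take $\mu_\la=a\la\,\bar q/|q|$, with $0<a<1$. Away from the zeros of $q$, the functions $\la$ and $\zeta+a\la\bar\zeta$ are holomorphic coordinates on $\ZZ$. A line is locally given by
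\[
\zeta+a\la\bar\zeta=G(\la)
\]
with $G$ holomorphic. This is the implicit solution of the complex Burgers equation $\la_{\bar\zeta}=a\la\la_\zeta$. So the points of $\widehat Y_\phi$ are solutions of this equation which map $\HH$ homeomorphically onto $D$. The Einstein--Weyl structure is analytic everywhere, although $\mu_\la$ is discontinuous at the zeros of $q$.

\section{Further Remarks}

\subsection{Regularity}

Analyticity was used in (A3), and in continuing $\omega$ off the unit circle. We expect that smooth hyper-CR structures correspond to discs which are smooth up to the boundary, but we have not proved this. On unit tangent bundles, Ghys' rigidity theorem \cite{Gh93} could replace Lemma~\ref{fatou} and (A3). We have not treated the manifolds with virtually solvable fundamental group.

\subsection{Structures without symmetry}

Theorem~\ref{four} assumes a nowhere null triholomorphic field. We do not know whether every neutral hyper-Hermitian structure on a surface of Kodaira dimension one has such a field. We also do not know which discs $\phi$, beyond those of Section 6.1, admit a pair $(c,j)$ for which $c\kappa+V_j$ has no zeros.

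\section{Appendix}

We use the following published results.

\begin{itemize}
\item[(A1)] An oriented transversely holomorphic flow on a closed three-manifold is a Seifert fibration, unless the manifold is a torus bundle over the circle, $S^2\times S^1$, or a quotient of $S^3$ \cite{Br,Gh96}. In the exceptional cases the fundamental group is virtually solvable.

\item[(A2)] A holomorphic family of marked compact hyperbolic Riemann surfaces is induced by a holomorphic map to Teichm\"uller space. Its fibrewise universal cover is the pull-back of the Bers fibre space \cite{Be73}. Orbifolds are treated by passing to a torsion-free normal subgroup of finite index.

Quasi-Fuchsian representations form an open set. Up to conjugacy they are parametrised biholomorphically by their two quotient surfaces \cite{Be60}. The equivariant parametrisation of the limit set is jointly continuous, and holomorphic in the representation.

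Every holomorphic map from an open disc to $\Teich(\Gamma)$ lifts to a holomorphic family of $\Gamma$-invariant Beltrami coefficients, with a prescribed lift at the centre \cite{EKK}. This follows from an equivariant form of S\l odkowski's theorem.

\item[(A3)] A group of circle diffeomorphisms is \emph{locally discrete} if, on every interval meeting a minimal set, the identity is $C^1$-isolated among the restrictions of its elements. Let $G\subset\mathrm{Diff}^\omega_+(S^1)$ be locally discrete, finitely presented and one-ended, with torsion of bounded order. Then $G$ is analytically conjugate to a cocompact lattice in a $k$-fold cover of $\PSL(2,\R)$, acting on the $k$-fold cover of $\RP^1$. This combines \cite{FK} with Theorem B of \cite{AF}, and rests on \cite{De,Gh93}.

\item[(A4)] Two actions on the circle whose lifts have the same translation numbers are semiconjugate \cite{Ma}. A finitely generated subgroup of $\mathrm{Diff}^\omega_+(S^1)$ with no finite orbit is minimal or virtually free \cite{Gh87}.

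\item[(A5)] Let $\F$ be the weak stable foliation on a quotient $Y$ of $\widetilde{\mathrm{SL}}(2,\R)$ by a cocompact lattice. Its first smooth leafwise cohomology is the direct sum of $H^1(Y,\R)$ and the line spanned by the modular class \cite{MM}. Up to sign, the period of this class on a loop in a leaf is the logarithm of the linear holonomy.

\item[(A6)] A compact complex surface with topologically trivial canonical bundle is a torus, a K3, primary Kodaira, Hopf or Inoue surface, or a minimal properly elliptic surface with odd first Betti number \cite{DGMY}. Only the last has Kodaira dimension one, and only the last has a fundamental group which is not virtually solvable. It is finitely covered by a principal elliptic bundle over a curve of genus at least two \cite{Wa}.
\end{itemize}

\end{document}
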